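\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\g{\mathfrak{g}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fp{\mathfrak{p}}
\newcommand\U{\mathrm{U}}
\newcommand\Ui{\mathrm{U}^{\imath}}
\newcommand\dUi{\dot{\mathrm{U}}^{\imath}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cP{\mathcal{P}}
\newcommand\cU{\mathcal{U}}
\newcommand\sL{\mathsf{L}}
\newcommand\sD{\mathsf{D}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\ptr{ptr}
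\DeclareMathOperator\coev{coev}
\DeclareMathOperator\id{id}
\DeclareMathOperator\Ad{Ad}

\title[Plancherel theorem for iquantum groups]
{The Plancherel theorem for quasi-split iquantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the spectral decomposition of the Bao--Wang bilinear form on every
modified quasi-split iquantum group of finite type. This is the form which
computes graded ranks of morphism spaces in the nil-Brauer category and in
2-iquantum groups. The Plancherel measure lives on the irreducible
representations of the symmetric subgroup, and it is a Gaussian times a
sign-twisted Weyl denominator of the ambient Lie algebra. We also prove that
the resulting isometry is onto. The weights extend the stable generic degrees
of classical Hecke algebras to all types, with $L$-packets of discrete series
in the place of Lusztig's families.
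\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a complex semisimple Lie algebra and let $\tau$ be an involution,
possibly trivial, of its Dynkin diagram. The {\em quasi-split iquantum group}
$\Ui$ is the coideal subalgebra of $\U=U_q(\g)$ attached to these data by
Letzter \cite{Let}. Bao and Wang \cite{BW} equipped its modified form $\dUi$
with an icanonical basis, and with a bilinear form $(\cdot,\cdot)^\imath$ for
which this basis is almost orthonormal. In simply-laced types, Brundan, Wang
and Webster \cite{BWW1,BWW2} categorified $\dUi$ and showed that the form
gives the graded ranks of 2-morphism spaces. The case $\g=\mathfrak{sl}_2$ is
the nil-Brauer category. In this paper, we decompose the form into irreducible
characters, in all finite types.

The question comes from the work of Bodish, Brundan and Elias \cite{BBE} on
cyclotomic nil-Brauer categories. These categorify irreducible $\U$-modules,
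which are reducible over $\Ui$. As those authors note, adjunction is therefore
not enough to determine the form. Their conjectural equivalence with singular
Soergel bimodules has since been proved by Brundan, Song and Wang \cite{BSW},
who go on to construct derived equivalences, and who remark on the lack of a
highest weight theory. The difficulty is familiar from Hecke algebras, whose
natural categorifications also fail to separate the irreducible
representations. In that setting, Lusztig's theory of families \cite{Lus}
starts from the {\em generic degrees}, which are the coefficients of the
characters in the canonical trace. We compute their counterparts for iquantum
groups.

\vspace{2mm}

To state the result we need some notation. Fix a real number $q>1$, and assume
that $\tau$ is transitive on the components of the diagram. Let $X$ be the
weight lattice, $W$ the Weyl group, $\rho$ the half sum of the positive roots,
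and $(\cdot,\cdot)$ the invariant form for which short roots have squared
length $2$. The algebra $\Ui$ is generated by the elements
$k_{\gamma-\tau\gamma}\:(\gamma\in X)$ and
$$
b_i:=f_i+q_i^{\varsigma_i}e_{\tau i}k_i^{-1}.
$$
As in \cite{BWW2}, we take $\varsigma_i=-a_{i,\tau i}/2$, except at the middle
nodes of type $\mathrm A_{2r}$ with $\tau\neq\id$, where $\varsigma_r=\delta$
and $\varsigma_{r+1}=1-\delta$ for some $\delta\in\{0,1\}$. The distinguished
idempotents $1_\zeta\in\dUi$ are indexed by $X^\imath:=X/(1+\tau)X$. The
irreducible $\U$-module $V(\mu)$ is a Hilbert space with unit highest weight
vector $\eta_\mu$, and $\Ui$ is closed under the adjoint $x\mapsto x^*$. The
Bao--Wang form, extended sesquilinearly, is
\begin{equation}\label{form}
(x,y)^\imath=\lim_{\mu\to\infty}\langle x\eta_\mu,y\eta_\mu\rangle
\qquad(x,y\in\dUi1_\zeta),
\end{equation}
where $\mu$ runs over dominant weights in the class $\zeta$, moving away from
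all walls.

Let $G$ be the simply connected group with Lie algebra $\g$, and let $\theta$
be the involution $e_i\leftrightarrow f_{\tau i}$. Write $\g=\fk\oplus\fp$ for
its eigenspace decomposition and $K:=G^\theta$, a connected reductive group.
Choose a $\theta$-stable Borel subalgebra with a $\theta$-stable Cartan
subalgebra. On the latter, $\theta$ acts by the diagram automorphism
$\sigma:=-w_0\tau$. So $K$ has a maximal torus $T_K$ with character lattice
$$
X_K:=\{\bar\gamma\:|\:\gamma\in X\},\qquad
\bar\gamma:=\tfrac12(\gamma+\sigma\gamma).
$$
Let $\Phi_\fk^+$ and $\Phi_\fp^+$ be the sets of positive weights of $T_K$ on
$\fk$ and on $\fp$. Let $X_K^+$ be the set of dominant weights of $K$, $W_K$
its Weyl group, and $\rho_K$ the half sum of $\Phi_\fk^+$. We put
$\nu_0:=\rho_K$, except in type $\mathrm A_{2r}$ with $\tau\neq\id$. There
$K=S(GL_{r+1}\times GL_r)$, and we put
\begin{equation}\label{nuzero}
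\nu_0:=(r,\dots,1,0\mid r-\delta,\dots,1-\delta)\bmod(1,\dots,1).
\end{equation}
Each $\lambda\in X_K^+$ labels an irreducible $\Ui$-module $L(\lambda)$ which
deforms the irreducible $K$-module of highest weight $\lambda$
(see Theorem~\ref{deform}). Writing $\nu:=\lambda+\nu_0$, define
\begin{equation}\label{weights}
c_\lambda:=q^{-2(\nu,\nu)}
\prod_{\alpha\in\Phi_\fk^+}\big(q^{(\nu,\alpha)}-q^{-(\nu,\alpha)}\big)
\prod_{\alpha\in\Phi_\fp^+}\big(q^{(\nu,\alpha)}+q^{-(\nu,\alpha)}\big)
\end{equation}
and $N_\zeta:=\sum_{\lambda\in X_K^+}c_\lambda\dim1_\zeta L(\lambda)$. The
following statement collects Theorems~\ref{plancherel} and \ref{complete} and
Corollary~\ref{limit}.

\vspace{2mm}
\noindent
{\bf Main Theorem.}
{\em Let $\zeta\in X^\imath$. For all $x,y\in\dUi1_\zeta$, there is an
absolutely convergent expansion
$$
(x,y)^\imath=\frac1{N_\zeta}\sum_{\lambda\in X_K^+}
c_\lambda\tr_{L(\lambda)}(x^*y).
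$$
Moreover:
\begin{enumerate}
\item The action on the modules $L(\lambda)$ identifies the Hilbert space
completion of $\dUi1_\zeta$ with the entire Hilbert sum of the spaces
$\Hom_\C(1_\zeta L(\lambda),L(\lambda))$, weighted by $c_\lambda/N_\zeta$.
\item As $\mu\to\infty$ in the class $\zeta$, the squared length of the
$L(\lambda)$-isotypic component of $\eta_\mu$ tends to
$c_\lambda\dim1_\zeta L(\lambda)/N_\zeta$.
\end{enumerate}}

\vspace{2mm}
In simply-laced types we also evaluate $N_\zeta$ in terms of theta series
(see Theorem~\ref{mass}). For example, for the nil-Brauer category with
parameter $t\in\{0,1\}$, the theorem says that
$$
(b^m,b^n)^\imath=
\frac{\sum_{k\in t+2\Z}q^{-k^2}(q^k+q^{-k})[k]^{m+n}}
{\sum_{k\in\Z}q^{-k(k-1)}}.
$$
Here one recovers two of the extremal orthogonality measures for the
$q^{-1}$-Hermite polynomials found by Ismail and Masson \cite{IM}. That moment
problem is indeterminate, so (1) and (2) are not formal consequences of the
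expansion even in rank one. In diagonal type, the theorem decomposes Lusztig's
form on a modified quantum group.

In type $\mathrm A_{2r}$ with $\tau\neq\id$ and $\delta=1$, the two halves of
$\nu$ are the rows of a Lusztig symbol. Take two symbols of the same rank, and
add a large constant to all of their entries. By the formula in
\cite[Ch.~4]{Lus}, the ratio of their type B generic degrees at the parameter
$q^2$ tends to the ratio of the corresponding weights \eqref{weights}. Two
symbols are in the same family when they have the same entries. This suggests
saying, in general, that $\lambda$ and $\lambda'$ are in the same {\em packet}
if $\lambda+\nu_0$ and $\lambda'+\nu_0$ are $W$-conjugate. The leading term of
$c_\lambda$ as $q\to\infty$ is constant on packets. When $\g$ is simply-laced
and $\sigma=\id$, the regular weights $\nu$ are exactly the Harish-Chandra
parameters of the discrete series of the quasi-split real form of $G$, and the
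packets that they form are the $L$-packets. In split type $\mathrm E_8$, such
a packet has $135$ members, and the ``Schur element'' $N_\zeta/c_\lambda$ of
each of them has leading coefficient $16$ (see Remark~\ref{packets}).

The proof uses the universal K-matrix $\cK$ of Balagovi\'c and Kolb
\cite{BK,Kolb}. Up to a constant, $c_\lambda$ is the product of a dimension
$d_\lambda$ and of the eigenvalue $\kappa_\lambda$ of $\cK^*\cK$. The
dimensions are the weights of the relatively invariant integral of De Commer
and Dzokou Talla \cite{DD}, who computed them for $\mathfrak{sl}_2$. For a
formal deformation parameter, the eigenvalues of $\cK$ can be read off from
the comparison with the cyclotomic KZ equations in \cite{DNTY}. We determine
both factors directly for real $q$, the second by a determinant argument going
back to Vafa \cite{Vafa}. Then $\cK$ makes the weighted Hilbert sum into a
unitary representation of the quantized function algebra of $G$. This gives
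the expansion, and Soibelman's method of vacuum vectors \cite{Soi} gives (1).

Our results concern Grothendieck groups and graded ranks. They do not classify
the minimal categorifications of iquantum groups. By analogy with Hecke
algebras, they do predict the shape of the answer. We have no proof of the
following.

\vspace{2mm}
\noindent
{\bf Conjecture.}
{\em In characteristic zero, the two-sided cells of a 2-iquantum group of
simply-laced finite type are indexed by packets. The asymptotic category of
the cell attached to $\lambda$ is Morita equivalent to a pointed fusion
category whose dimension is the leading coefficient of $N_0/c_\lambda$.}

\vspace{2mm}
\noindent
{\em General conventions.}
We work over $\C$. Inner products $\langle\cdot,\cdot\rangle$ are anti-linear
in the first argument. A {\em $\U$-module} is a finite-dimensional module of
type 1 with an invariant inner product, and $V^\vee$ denotes its dual. An
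unadorned $\Hom$ means homomorphisms of $\dUi$-modules. We use the same letter
for a weight and for its class in $X^\imath$. We write
$|\gamma|^2:=(\gamma,\gamma)$, $q_i:=q^{|\alpha_i|^2/2}$,
$[n]:=(q^n-q^{-n})/(q-q^{-1})$ and $\{n\}:=q^n+q^{-n}$.

\section{Admissible modules}

In this section, we construct the modules $L(\lambda)$ and a trace on the
category that they generate.

\subsection{The iquantum group}
The element $k_\gamma\in\U$ acts in weight $\omega$ by $q^{(\gamma,\omega)}$,
and $k_i:=k_{\alpha_i}$. The coproduct and the adjoint are determined by
$$
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\quad
\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i,\quad
f_i^*=q_i^{-1}e_ik_i^{-1},\quad k_\gamma^*=k_\gamma.
$$
Since $\varsigma_i+\varsigma_{\tau i}=-a_{i,\tau i}$, we have that
\begin{align}\label{coprod}
\Delta(b_i)&=b_i\otimes k_i^{-1}+1\otimes f_i
+q_i^{\varsigma_i}k_{\tau i}k_i^{-1}\otimes e_{\tau i}k_i^{-1},\\
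\label{adjoint}
b_i^*&=q_i^{1+\varsigma_i}k_{\tau i}k_i^{-1}b_{\tau i}.
\end{align}
Also $\sigma$ preserves $\Ui$. The idempotent $1_\zeta$ acts on a $\U$-module
as the projection onto the weights in the class $\zeta$. On each module this
projection is given by an element of $\Ui$. Indeed, $k_ik_{\tau i}^{-1}$
detects the free part of $X^\imath$, and for $\tau i=i$ the eigenvalues of
$b_i$ on an $\mathfrak{sl}_2$-string of highest weight $l$ are the
$q_i$-integers for $l,l-2,\dots,-l$, which detect the parity of $l$.

In \cite{BW}, $q$ is an indeterminate and the limit \eqref{form} is
$q^{-1}$-adic. This makes no difference. For monomials $x$ and $y$, the
expression $\langle x\eta_\mu,y\eta_\mu\rangle$ is a polynomial in the
quantities $q^{-(\mu,\alpha_i)}$, and either limit is its constant term.

\begin{lem}\label{generate}
Let $M$ be a $\dUi$-module and let $\xi$ be a lowest weight vector of
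$V(\mu)$. Then $M\otimes V(\mu)$ is generated by $M\otimes\eta_\mu$, and also
by $M\otimes\xi$.
\end{lem}

\begin{proof}
The three terms of \eqref{coprod} preserve, lower and raise the weight of the
second factor. Now use induction on the height of the weight, starting from
either end.
\end{proof}

A {\em spherical} vector or functional is a homomorphism from or to the
trivial module $\C$. The two notions are interchanged by taking adjoints.

\begin{lem}\label{spherical}
The module $V(\mu)$ has a non-zero spherical functional if and only if $\mu=0$
in $X^\imath$. It is unique up to a scalar, and it is non-zero on $\eta_\mu$.
This also holds at $q=1$.
\end{lem}

\begin{proof}
Everything but existence follows as $\eta_\mu$ generates $V(\mu)$. For generic
$q$, existence is a special case of the projective system of
\cite[Sec.~6]{BW}. In the canonical basis, the spherical functionals are the
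solutions of linear equations with Laurent polynomial coefficients, and the
solution space cannot shrink under specialization.
\end{proof}

\subsection{Deformation to the symmetric subgroup}
We call a $\dUi$-module {\em admissible} if it is a summand of a $\U$-module.
Admissible modules are semisimple by \eqref{adjoint}, and they are stable
under tensoring on the right with $\U$-modules. At $q=1$ they are the
finite-dimensional rational $K$-modules, and the $1_\zeta$ are the isotypic
projections for $T^\theta$, where $T$ is the standard maximal torus of $G$.

\begin{theo}\label{deform}
The irreducible admissible modules form continuous families
$L(\lambda)\:(\lambda\in X_K^+)$ over $q\in[1,\infty)$, with $L(\lambda)$ of
highest weight $\lambda$ at $q=1$. The numbers $\dim1_\zeta L(\lambda)$ and
$\dim\Hom(L(\lambda'),L(\lambda)\otimes V(\mu))$ do not depend on $q$.
\end{theo}

\begin{proof}
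Let $V$ and $V'$ be direct sums of tensor products of modules $V(\mu)$,
identified for all $q\geq1$ by means of canonical bases. The space
$\Hom(V,V')\cong\Hom(\C,V'\otimes V^\vee)$ has constant dimension by
Lemma~\ref{spherical}, so these spaces form a vector bundle over $[1,\infty)$.
In particular $\Hom(V,V)$ is a bundle of semisimple algebras over an interval,
hence a trivial one. Thus each idempotent at $q=1$ extends to a continuous
family of idempotents. We define $L(\lambda)$ as the image of such a family,
starting from a copy of the irreducible $K$-module of highest weight
$\lambda$. The rank of a continuous family of idempotents is constant, so
$\Hom$-spaces between such images have constant dimension. All of the
assertions follow.
\end{proof}

Let $\cB:=\prod_{\lambda}\End_\C(L(\lambda))$. This $*$-algebra acts on every
admissible module, commuting with all homomorphisms. For $x\in\cB$ and a
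$\U$-module $V$, the action of $x$ on the modules $L(\lambda)\otimes V$ is an
element $\Delta(x)\in\cB\otimes\End_\C(V)$. Let $\cP$ be the image of $\dUi$
in $\cB$.

\begin{lem}\label{separate}
If $x\in\cB1_0$ annihilates $\eta_{2n\rho}$ for all $n\geq0$, then $x=0$.
\end{lem}

\begin{proof}
Evaluation on $\eta_{2n\rho}$ embeds $\Hom(V(2n\rho),L(\lambda))$ into
$1_0L(\lambda)$. At $q=1$, it is bijective for $n\gg0$ by the asymptotic form
of Kostant's branching law \cite{Kos2}: the multiplicity of a fixed $K$-type
in $V(2n\rho)$ is eventually the dimension of its space of
$T^\theta$-invariants. By Theorem~\ref{deform}, the same holds for all $q$. So
$x$ annihilates $1_0L(\lambda)$.
\end{proof}

\subsection{Traces}
Let $V$ be a $\U$-module with orthonormal basis $v_a$ of weights $\omega_a$,
and let $v^a$ be the dual basis of $V^\vee$. We use the invariant inner
product
$$
\langle v^a,v^b\rangle=\delta_{a,b}\,q^{-2(\rho,\omega_a)}
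$$
on $V^\vee$, and the $\U$-homomorphism
$\coev:\C\to V\otimes V^\vee,\ 1\mapsto\sum_av_a\otimes v^a$. For an
endomorphism $f$ of $M\otimes V$, let
$$
\ptr(f):=(1\otimes\coev^*)(f\otimes1)(1\otimes\coev)\in\Hom(M,M).
$$
When $M=\C$, this is the number $\Tr(f):=\tr_V(fk_{-2\rho})$. The next two
lemmas are close to \cite{DD}; we include the short proofs.

\begin{lem}\label{cyclic}
For $f\in\Hom(V,V')$ and $f'\in\Hom(V',V)$, we have that
$\Tr(f'f)=\Tr(ff')$.
\end{lem}

\begin{proof}
Let $v\neq0$ be a spherical vector in $V(\mu)$, and put
$r_\mu:=\|k_{-\rho}v\|/\|v\|$. Since $\tau\mu=\mu$, the dual of $V(\mu)$ is
$V(\sigma\mu)$. It contains the spherical vector
\begin{equation}\label{vee}
v^\vee:=\sum_a\langle v,v_a\rangle v^a,
\end{equation}
for which $\|v^\vee\|=\|k_{-\rho}v\|$ and $\|k_{-\rho}v^\vee\|=\|v\|$. So
$r_{\sigma\mu}=r_\mu^{-1}$. Also $r_{\sigma\mu}=r_\mu$, as $\sigma$ preserves
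$\Ui$. Hence $\|k_{-\rho}v\|=\|v\|$ for every spherical vector in every
$\U$-module. For the vector $(f\otimes1)\coev(1)\in V'\otimes V^\vee$, this
says that $\Tr(ff^*)=\Tr(f^*f)$. Now polarize.
\end{proof}

Thus $\Tr$ extends to a trace on the category of admissible modules, and
$\Tr\circ\ptr=\Tr$. We define
$$
d_\lambda:=\Tr(\id_{L(\lambda)})>0,\qquad
h(x):=\sum_{\lambda}d_\lambda\tr_{L(\lambda)}(x),
$$
the latter for those $x\in\cB$ for which the sum makes sense. Note that
$d_0=1$.

\begin{lem}\label{invariance}
If $x\in\cB$ has finite support then $(h\otimes\id)\Delta(x)=h(x)k_{2\rho}$ on
every $\U$-module $V$.
\end{lem}

\begin{proof}
We may assume that $x$ is supported on one $\lambda$. For each $\lambda'$,
choose a basis of $\Hom(L(\lambda),L(\lambda')\otimes V)$ consisting of
isometries $S$ with orthogonal images, and write $S(m)=\sum_aS_am\otimes v_a$.
Their mates
$$
S^\sharp:L(\lambda')\to L(\lambda)\otimes V^\vee,\qquad
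m\mapsto\sum_aS_a^*m\otimes v^a
$$
form a basis of the corresponding $\Hom$-space. For two of these isometries we
have that
$(S_1^\sharp)^*S_2^\sharp=\ptr(S_1S_2^*)
=\delta_{S_1,S_2}d_\lambda/d_{\lambda'}$
by Lemma~\ref{cyclic}. Hence
$\sum_{\lambda',S}d_{\lambda'}S^\sharp(S^\sharp)^*=d_\lambda$, that is,
$$
\sum_{\lambda',S}d_{\lambda'}S_b^*S_a
=\delta_{a,b}\,d_\lambda q^{2(\rho,\omega_a)}.
$$
The $(a,b)$-entry of $\Delta(x)$ on $L(\lambda')\otimes V$ is
$\sum_SS_axS_b^*$, and the lemma follows.
\end{proof}

\section{The universal K-matrix}

We recall what is needed from \cite{BK,Kolb}, then work out the polar
decomposition of the K-matrix. Its behavior under adjoints was studied earlier
by De Commer and Matassa \cite{DM}.

\subsection{Reminders}
The braiding of $\U$-modules is given on vectors $v,v'$ of weights
$\omega,\omega'$ by
\begin{equation}\label{braiding}
R_{V,V'}(v\otimes v')=q^{-(\omega,\omega')}\Theta(v'\otimes v).
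\end{equation}
Here $\Theta$ is Lusztig's quasi-R-matrix, so $\Theta-1$ lowers the weight of
the first factor and raises that of the second. We have that
$R_{V,V'}^*=R_{V',V}$. The square of the braiding acts on a summand $V(\mu'')$
of $V(\mu)\otimes V(\mu')$ by $q^{C(\mu)+C(\mu')-C(\mu'')}$, where
$C(\mu):=(\mu,\mu+2\rho)$.

A {\em $\sigma$-module} is a $\U$-module with a compatible unitary action of
the group $\langle\sigma\rangle$. Every $\U$-module is a summand of one. Let
$\cU:=\prod_\mu\End_\C(V(\mu))$.

\begin{theo}[\cite{BK}, {\cite[Sec.~3]{Kolb}}]\label{kmatrix}
There is an invertible element
$\cK=\Upsilon\,\Xi\,T_{w_0}^{-1}\sigma\in\cU\sigma$ such that, for all
$\sigma$-modules $V$ and $V'$:
\begin{enumerate}
\item[(K1)] $\cK_V$ commutes with $\Ui$;
\item[(K2)] $\cK_{V\otimes V'}=\cE_{V,V'}(\cK_V\otimes1)$, where
$\cE_{V,V'}:=R_{V',V}(\cK_{V'}\otimes1)R_{V,V'}$.
\end{enumerate}
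Here $\Upsilon-1$ raises weights, $\Xi$ is a scalar on each weight space, and
$T_{w_0}$ is Lusztig's braid group operator.
\end{theo}

This is proved for generic $q$. By the integrality of $\Upsilon$
\cite[Th.~D]{BW}, the matrix entries of $\cK$ in canonical bases are Laurent
polynomials in a root of $q$. So the theorem holds for every $q\geq1$, and
$\cK$ is continuous in $q$. From its shape, both $\cK$ and $\cK^*$ also have
the following property:
\begin{enumerate}
\item[(K3)] lowest weight vectors of weight $-\tau\mu$ are sent to highest
weight vectors of weight $\mu$.
\end{enumerate}
For such a lowest weight vector $\xi$, \eqref{braiding} gives that
\begin{equation}\label{extremal}
\cE(m\otimes\xi)=k_{\tau\mu-\mu}m\otimes\cK\xi.
\end{equation}
With Lemma~\ref{generate}, this shows that $\cE_{V,V'}$ is natural for
$\dUi$-homomorphisms in its first argument. Hence $\cE_{M,V}$ is defined for
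every admissible $M$, and it comes from an element
$\cE\in\cB\otimes\End_\C(V)$. By (K2) and the hexagon identities,
\begin{align}\label{E1}
\cE_{M,V\otimes V'}&=\cE_{M\otimes V,V'}(\cE_{M,V}\otimes1),\\\label{E2}
\cE_{M\otimes V,V'}&=(1\otimes R_{V',V})(\cE_{M,V'}\otimes1)(1\otimes R_{V,V'}).
\end{align}

\subsection{Polar decomposition}
We view the finite group $Z(G)$ as a subgroup of the center of $\cU$.

\begin{lem}\label{unique}
If an invertible $\cK'\in\cU\sigma$ satisfies {\rm(K1)--(K3)}, then
$\cK'=\cK z$ for some $z\in Z(G)$. This applies to $\sigma\cK\sigma^{-1}$ and
to $\cK^*$.
\end{lem}

\begin{proof}
The element $z:=\cK^{-1}\cK'\in\cU$ commutes with $\Ui$ and preserves the
lowest weight line of each $V(\mu)$. So it is a scalar on each $V(\mu)$ by
Lemma~\ref{generate}. Then (K2) shows that $z$ acts on tensor products as
$z\otimes z$, so $z\in Z(G)$. For the last assertion, only (K2) for $\cK^*$
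needs comment. It follows by taking adjoints in (K2), since $\cE_{V,V'}$
commutes with $\cK_V\otimes1$ by naturality.
\end{proof}

\begin{theo}\label{twist}
The element $\kappa:=\cK^*\cK\in\cU$ acts on all copies of $L(\lambda)$ in all
$\U$-modules by one and the same scalar $\kappa_\lambda>0$, and $\kappa_0=1$.
Viewing $\kappa$ as a central element of $\cB$, we have that
\begin{equation}\label{modulus}
\cE^*\cE=\Delta(\kappa)(\kappa^{-1}\otimes1).
\end{equation}
\end{theo}

\begin{proof}
Put $Y:=\cE^*\cE$. It is natural in its first argument, and (K2) gives that
$\kappa_{V\otimes V'}=Y_{V,V'}(\kappa_V\otimes1)$. In particular
$\kappa(v\otimes v')=\kappa v\otimes\kappa v'$ when $v$ is spherical.

Let $t_\mu>0$ be the eigenvalue of $\kappa$ on a spherical vector
$v\in V(\mu)$. With $v^\vee$ as in \eqref{vee}, we have that
$\coev^*(v\otimes v^\vee)=\|k_{-\rho}v\|^2\neq0$. Since $\kappa$ is $1$ on the
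trivial $\U$-module by (K2), we get that $t_\mu t_{\sigma\mu}=1$.
Lemma~\ref{unique} shows that $\sigma\kappa\sigma^{-1}=\kappa$, so
$t_{\sigma\mu}=t_\mu$. Thus $\kappa$ fixes all spherical vectors.

Now take $f\in\Hom(V,V')$. Applying what was just proved to $\coev$ gives that
$Y\coev=(\kappa_V^{-1}\otimes1)\coev$. Applying it to $(f\otimes1)\coev$ then
gives that
$$
(f\otimes1)\coev=(\kappa_{V'}f\otimes1)Y\coev
=(\kappa_{V'}f\kappa_V^{-1}\otimes1)\coev.
$$
So $\kappa_{V'}f=f\kappa_V$, which proves the theorem.
\end{proof}

\begin{lem}\label{phase}
There is $g\in G\sigma$ with $\Ad g=\theta$ such that, for any $\sigma$-module
$V$, the trace of $\cE^{\pm1}$ on $\Hom(L(\lambda'),L(\lambda)\otimes V)$ is
$(\kappa_{\lambda'}/\kappa_\lambda)^{\pm1/2}$ times the trace of
$1\otimes g^{\pm1}$ on the corresponding space at $q=1$.
\end{lem}

\begin{proof}
Let $g$ be the value of $\cK$ at $q=1$. There the braiding is the flip, so
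(K2) says that $g$ is group-like. Thus $g\in G\sigma$ and $\cE=1\otimes g$.
Any element of $G\sigma$ which induces $\theta$ satisfies (K1)--(K3) at $q=1$.
So Lemma~\ref{unique} gives that $\Ad g=\theta$. Then $g^*g\in Z(G)$ is
positive, so $\kappa=1$ at $q=1$.

For general $q$, write $\cK^*=\cK z$ with $z\in Z(G)$. Then
$\cE^*\cE=\cE^2(1\otimes\sigma(z))$. By \eqref{modulus}, the operator
$(\kappa_{\lambda'}/\kappa_\lambda)^{-1/2}\cE$ on the given $\Hom$-space
therefore has order dividing $2|Z(G)|$. It is continuous in $q$, so its
eigenvalues are constant.
\end{proof}

\section{Twists and dimensions}

Now we compute $\kappa_\lambda$ and $d_\lambda$. Let
$\mathsf R=\R[X_K]^{W_K}$ be the character ring of $K$, with its basis
$\chi_\lambda$ of irreducible characters. Let $\mathsf R_0$ be the subring
spanned by the restrictions of characters of $G$. It is already spanned by the
characters of $\sigma$-modules, because twisting by $\sigma$ does not change
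the restriction of a $G$-module to $K$. The ring $\R[X_K]$ is a finite
$\mathsf R_0$-module, as $\R[X]$ is finite over $\R[X]^W$.

\subsection{The twist}

\begin{theo}\label{gaussian}
There is a $W_K$-fixed vector $s\in\R\otimes X_K$ such that
$$
\kappa_\lambda=q^{-2|\lambda+\rho_K+s|^2+2|\rho_K+s|^2}
\qquad\text{for all }\lambda\in X_K^+.
$$
\end{theo}

\begin{proof}
Let $\sL$ be the operator on $\mathsf R$ with
$\sL\chi_\lambda=-\frac12\log_q(\kappa_\lambda)\chi_\lambda$. Take
$\sigma$-modules $V,V'$ with characters $\chi,\chi'$. Let both sides of
\eqref{E2} act on $\Hom(L(\lambda'),L(\lambda)\otimes V\otimes V')$, and apply
$-\log_q|\det|$. By \eqref{modulus}, we obtain the $\chi_{\lambda'}$-coefficient
of the identity
$$
\sL(\chi_\lambda\chi\chi')-\chi'\sL(\chi_\lambda\chi)
=\chi\sL(\chi_\lambda\chi')-\chi\chi'\sL(\chi_\lambda)+\Gamma\chi_\lambda.
$$
Here $\Gamma$ comes from the square of the braiding. It is the restriction to
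$K$ of
$$
\mathsf C(\chi\chi')-\chi\mathsf C(\chi')-\chi'\mathsf C(\chi)
=2\sum_a(x_a\chi)(x_a\chi'),
$$
where $x_a$ is an orthonormal basis of $\g$ acting by left-invariant vector
fields and $\mathsf C=\sum_ax_a^2$. For $x\in\fp$ and $k\in K$, conjugating by
$g$ shows that $\tr_V(kx)=0$. So we may sum over a basis of $\fk$ instead. We
have shown that $[[\sL,\chi],\chi']=[[\mathsf C_K,\chi],\chi']$, where
$\mathsf C_K$ is the Casimir operator of $K$. Its eigenvalues are
$(\lambda,\lambda+2\rho_K)$. Put $\sL':=\sL-\mathsf C_K$, with eigenvalues
$\ell(\lambda)$. Then $\ell(0)=0$ and
\begin{equation}\label{firstorder}
[[\sL',\chi],\chi']=0\qquad(\chi,\chi'\in\mathsf R_0).
\end{equation}

Take the characters of $V(\mu)$ and $V(\mu')$ in \eqref{firstorder}, apply the
operator to $\chi_\lambda$, and look at the highest weight. This gives that
$$
\ell(\lambda+\bar\mu+\bar\mu')-\ell(\lambda+\bar\mu)-\ell(\lambda+\bar\mu')
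+\ell(\lambda)=0.
$$
So $\ell(\lambda+\bar\mu)-\ell(\lambda)$ is additive in $\bar\mu$, and it is
unchanged when $\bar\mu'$ is added to $\lambda$. The weights $\bar\mu$
generate the group $X_K$, so any two dominant weights of $K$ have a common
translate by such weights. It follows that $\ell$ is linear, say
$\ell(\lambda)=2(\lambda,s)$.

It remains to see that $s$ is fixed by $W_K$. Let
$\mathsf J:\R[X_K]\to\mathsf R$ be the $\mathsf R$-linear map given by Weyl's
character formula, and define $\partial e^\gamma:=2(\gamma,s)e^\gamma$. For
$\chi\in\mathsf R_0$, the equation
$$
[\sL',\chi]\,\mathsf J(p)=\mathsf J\big((\partial\chi)p\big)
$$
holds when $p=e^\gamma$ with $\gamma$ deep in the dominant chamber. Both sides
are $\mathsf R_0$-linear in $p$ by \eqref{firstorder}. These $e^\gamma$
generate $\R[X_K]$ over $\mathsf R_0$, as one sees by translating a finite set
of generators. So the equation holds for all $p$. In particular,
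multiplication by $\partial\chi$ preserves $\ker\mathsf J$. After passing to
fraction fields, $\mathsf J$ is a non-zero linear form on a finite extension
of the fraction field of $\mathsf R$, and only scalars preserve its kernel.
Hence $\partial\chi$ is $W_K$-invariant for all $\chi\in\mathsf R_0$. This
means that $s-ws$ is orthogonal to $X_K$ for all $w\in W_K$.
\end{proof}

\subsection{The dimension formula}
Until $s$ has been determined, we write $\nu:=\lambda+\rho_K+s$. Let
$W^\sigma$ be the centralizer of $\sigma$ in $W$, and define
$$
\sD:=\prod_{\alpha\in\Phi^+_\fk}(e^{\alpha/2}-e^{-\alpha/2})
\prod_{\alpha\in\Phi^+_\fp}(e^{\alpha/2}+e^{-\alpha/2})\in\R[X_K].
$$
As a function of $t\in T_K$, this is
$e^\rho(t)\det(1-\theta\Ad t\mid\mathfrak n^-)$, where $\mathfrak n^-$ is the
nilradical opposite to our $\theta$-stable Borel subalgebra. We write $D(\nu)$
for its value under $e^\gamma\mapsto q^{2(\nu,\gamma)}$.

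Make $V(n\rho)$ into a $\sigma$-module, and let $\psi_n\in\C[X_K]$ be the
function $t\mapsto\tr_{V(n\rho)^\vee}(g^{-1}t)$. Its exponents have length at
most $n|\rho|$, and $e^{nw\rho}$ occurs with a coefficient $u_w\neq0$ for each
$w\in W^\sigma$. Taking traces in Kostant's theorem on
$\mathfrak n^-$-homology \cite{Kos1} gives the twisted Weyl formula
\begin{equation}\label{weyl}
\sD=\sum_{w\in W^\sigma}\epsilon_we^{w\rho},\qquad
\psi_n\sD=\sum_{w\in W^\sigma}\epsilon_wu_we^{(n+1)w\rho}
\end{equation}
for some constants $\epsilon_w$ with $\epsilon_1=1$.

\begin{theo}\label{dimension}
We have that $d_\lambda=D(\lambda+\rho_K+s)/D(\rho_K+s)$.
\end{theo}

\begin{proof}
Extend $d(\nu):=d_\lambda$ to a $W_K$-anti-invariant function on
$\rho_K+s+X_K$. Since $\Tr\circ\ptr=\Tr$, the Brauer--Klimyk rule gives that
$$
\sum_\omega\dim V_\omega\;d(\nu+\bar\omega)=\tr_V(k_{2\rho})\,d(\nu)
$$
for every $\U$-module $V$. So the functional
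$e^\gamma\mapsto d(\rho_K+s+\bar\gamma)$ on $\C[X]$ factors through the fiber
of $T\to T/W$ containing the point $q^{2\rho}$. This point is regular, so the
fiber is reduced. The functional depends only on $\bar\gamma$, so only
$\sigma$-fixed points of the fiber contribute. Thus
$$
d(\nu)=\sum_{w\in W^\sigma}a_wq^{2(\nu,w\rho)}
$$
for some $a_w\in\C$. We must show that $A:=\sum_wa_we^{w\rho}$ is proportional
to $\sD$.

Let $V:=V(n\rho)$ and $M:=L(\lambda)$. By naturality,
$\cE_{M,V\otimes V^\vee}$ fixes the image of $1\otimes\coev$. So \eqref{E1}
and \eqref{E2} give that
$$
(\cE_{M,V}\otimes1)(1\otimes\coev)
=(1\otimes R_{V,V^\vee}^{-1})(\cE_{M,V^\vee}^{-1}\otimes1)
(1\otimes R_{V^\vee,V}^{-1}\coev).
$$
Compose with $1\otimes\coev^*$. As $V$ is irreducible, the result is
\begin{equation}\label{loop}
\ptr(\cE_{M,V})=C_V\ptr(\cE^{-1}_{M,V^\vee})
\end{equation}
for a constant $C_V$ which does not depend on $\lambda$.

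Write $\psi_n=\sum_\omega m_\omega e^{-\omega}$, so that
$t\mapsto\tr_V(gt)$ is $\sum_\omega m_\omega e^{\omega}$. Also write
$\psi_nA=\sum_\gamma p_\gamma e^\gamma$. Using Lemma~\ref{phase} and
Theorem~\ref{gaussian}, then substituting $\gamma=w\rho-\omega$, we find that
\begin{align*}
\Tr(\cE_{M,V})&=\sum_\omega m_\omega d(\nu+\omega)q^{|\nu|^2-|\nu+\omega|^2}
=\sum_\gamma p_\gamma q^{|\rho|^2-|\gamma|^2}q^{2(\nu,\gamma)},\\
\Tr(\cE^{-1}_{M,V^\vee})
&=\sum_\omega m_\omega d(\nu-\omega)q^{|\nu-\omega|^2-|\nu|^2}
=\sum_\gamma p_\gamma q^{|\gamma|^2-|\rho|^2}q^{2(\nu,\gamma)}.
\end{align*}
The functions $\lambda\mapsto q^{2(\lambda,\gamma)}$ on $X_K^+$ are linearly
independent. So \eqref{loop} forces all $\gamma$ with $p_\gamma\neq0$ to have
the same length. The terms of $\psi_nA$ of the greatest possible length are
$a_wu_we^{(n+1)w\rho}$, and they are not all zero. Hence
$$
\psi_nA=\sum_{w\in W^\sigma}a_wu_we^{(n+1)w\rho}.
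$$
Now take $n\gg0$ and compare the terms near to $(n+1)\rho$ in the identity
$A\cdot(\psi_n\sD)=\sD\cdot(\psi_nA)$, using \eqref{weyl}. This gives that
$A=a_1\sD$.
\end{proof}

\subsection{The Hermitian cases}

\begin{lem}\label{shift}
We have that $\rho_K+s=\nu_0$. Hence $d_\lambda\kappa_\lambda=c_\lambda/c_0$.
\end{lem}

\begin{proof}
There is nothing to prove if $K$ is semisimple. Otherwise its center has
dimension one, and we are in type $\mathrm C_r\:(r\geq1)$, or in type A with
$\tau\neq\id$.

In types $\mathrm C_r$ and $\mathrm A_{2r-1}$, let $i$ be the long node or the
middle node, respectively. Take a unitary element of $T$ which negates $e_i$
and $f_i$ and fixes the other generators. It normalizes $\Ui$, so it
centralizes $\kappa$ by Lemma~\ref{unique}. It interchanges the two summands
of the natural module. These have the same Casimir eigenvalue and opposite
non-zero central weights. So $s=0$.

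In type $\mathrm A_{2r}$, we know that $\rho_K+s$ is given by \eqref{nuzero}
with $\delta$ replaced by some $y\in\R$. Let $v_1,\dots,v_{2r+1}$ be the
standard orthonormal basis of the natural module. The vectors
$v_{2r+2-j}-q^\delta v_j\:(1\leq j\leq r)$ span its summand $L(\lambda)$ with
$\lambda=(0,\dots,0\mid1,0,\dots,0)$. Directly from the definition,
$$
d_\lambda=\sum_{k=1}^r\frac{\{2k-\delta\}}{\{\delta\}}
=[r]\frac{\{r+1-\delta\}}{\{\delta\}}.
$$
Theorem~\ref{dimension} gives instead that $d_\lambda=[r]\{r+1-y\}/\{y\}$.
This is a strictly decreasing function of $y$, so $y=\delta$.
\end{proof}

\section{Main results}

We are ready to prove the Main Theorem. Let $\cH$ be the Hilbert space of all
$x\in\cB$ such that
$$
\|x\|^2:=h(\kappa x^*x)
=\frac1{c_0}\sum_\lambda c_\lambda\tr_{L(\lambda)}(x^*x)<\infty.
$$
It is the orthogonal sum of the subspaces $\cH1_\zeta$. It contains $\cP$. To
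see this, note that there is a fixed $\U$-module whose $n$th tensor power
contains $L(\lambda)$ for some $n=O(|\lambda|)$. So the norm of any $x\in\cP$
on $L(\lambda)$ grows at most exponentially in $|\lambda|$, whereas
$c_\lambda$ has Gaussian decay. Note that $\|1_\zeta\|^2=N_\zeta/c_0$.

\subsection{Construction of the unitary operators
\texorpdfstring{$\Omega$}{}}
For a $\sigma$-module $V$, define
$$
\Omega_V(x\otimes v):=\Delta(x)\,\cE\,(1\otimes k_{-\rho}v)\in\cB\otimes V
\qquad(x\in\cH,\ v\in V).
$$
We think of $\Omega_V$ as a matrix of operators.

\begin{theo}\label{unitary}
The operator $\Omega_V$ is unitary on $\cH\otimes V$. It is natural in $V$,
and $\Omega_{V\otimes V'}=(\Omega_V)_{12}(\Omega_{V'})_{13}$. The matrix
entries of $\Omega_V$ and of $\Omega_V^*$ preserve $\cP$.
\end{theo}

\begin{proof}
The elements $\cE$ and $\Delta(x)$ commute. So \eqref{modulus} and
Lemma~\ref{invariance} give, for finitely supported $x$ and $y$, that
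$$
(h\otimes\id)\big((\kappa\otimes1)\cE^*\Delta(x^*y)\cE\big)
=(h\otimes\id)\Delta(\kappa x^*y)=h(\kappa x^*y)k_{2\rho}.
$$
Thus $\Omega_V$ is an isometry. Naturality is clear, and the formula for
$\Omega_{V\otimes V'}$ is \eqref{E1}. Applying these two properties to
$\coev$ shows that the transpose of the matrix $\Omega_{V^\vee}$ is a right
inverse to $\Omega_V$. So $\Omega_V$ is unitary, and the entries of
$\Omega_V^*$ are entries of $\Omega_{V^\vee}$.

Finally, $\cP\otimes V$ is generated as a $\dUi$-module by the vectors
$x\otimes\xi$ with $\xi$ of lowest weight. So $\cE$ preserves $\cP\otimes V$
by \eqref{extremal}. Hence $\Omega_V$ preserves it too.
\end{proof}

Given a dominant weight $\mu$, choose a unit lowest weight vector $\xi$ with
$\cK\xi=a_\mu\eta_\mu$ and $a_\mu>0$. For $x\in\cH1_{\zeta+\mu}$,
\eqref{extremal} gives that
\begin{equation}\label{column}
\Omega(x\otimes\xi)
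=a_\mu q^{(\rho,\mu)+(\tau\mu-\mu,\zeta)}\,\Delta(x)(1\otimes\eta_\mu)
\in\cH1_\zeta\otimes V(\mu).
\end{equation}
When $x=1_{\zeta+\mu}$, we have that
$\Delta(x)(1\otimes\eta_\mu)=1_\zeta\otimes\eta_\mu$. Taking lengths, first
for this $x$ and then in general, we deduce that
\begin{align}\label{massrecursion}
N_{\zeta+\mu}&=a_\mu^2q^{2(\rho,\mu)+2(\tau\mu-\mu,\zeta)}N_\zeta,\\
\label{stationary}
\|\Delta(x)(1\otimes\eta_\mu)\|^2&=(N_\zeta/N_{\zeta+\mu})\,\|x\|^2
\qquad(x\in\cH1_{\zeta+\mu}).
\end{align}

\subsection{Identification of the bilinear form}

\begin{theo}\label{plancherel}
For $x,y\in\dUi1_\zeta$, we have that
$(x,y)^\imath=N_\zeta^{-1}\sum_\lambda c_\lambda\tr_{L(\lambda)}(x^*y)$.
\end{theo}

\begin{proof}
For $z\in1_\zeta\dUi1_\zeta$, put
$\phi(z):=N_\zeta^{-1}\sum_\lambda c_\lambda\tr_{L(\lambda)}(z)$. Fix a
dominant weight $\mu$ in the class $\zeta$. We must show that
$\langle\eta_{\mu+2n\rho},z\eta_{\mu+2n\rho}\rangle\to\phi(z)$. Let $z_n$ be
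the coefficient of $\eta_{2n\rho}$ in $\Delta(z)(1\otimes\eta_{2n\rho})$. Then
$$
\phi(z_n)=\phi(z),\qquad
\langle\eta_\mu,z_n\eta_\mu\rangle
=\langle\eta_{\mu+2n\rho},z\eta_{\mu+2n\rho}\rangle.
$$
The first equality is the polarization of \eqref{stationary}, as $2n\rho=0$ in
$X^\imath$. The second holds as $\eta_\mu\otimes\eta_{2n\rho}$ is a unit
highest weight vector.

We may assume that $z$ is a monomial in the $b_i$. Expand $\Delta(z)$ using
\eqref{coprod}. Only weights of $V(2n\rho)$ at a bounded distance from the top
are involved. On these weight spaces, the operators $f_i$ and
$e_{\tau i}k_i^{-1}=q_if_{\tau i}^*k_{\tau i}k_i^{-1}$ are bounded uniformly
in $n$, by the representation theory of $U_q(\mathfrak{sl}_2)$, while
$k_i^{-1}\to0$. So every term which has some $b_i$ in its first tensor factor
tends to zero. That is, there are scalars $s_n$ such that $z_n-s_n1_\zeta$
tends to $0$ in a fixed finite-dimensional subspace of $\dUi$. It follows that
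$\phi(z_n)-\langle\eta_\mu,z_n\eta_\mu\rangle\to0$, as required.
\end{proof}

\subsection{Completeness}
In this subsection, $V:=V(2\rho)$ and $\eta:=\eta_{2\rho}$. Let $\beta$ be the
spherical functional on $V$ with $\beta(\eta)=1$.

\begin{lem}\label{decay}
If $u\in V$ is a unit vector of extremal weight $\omega\neq2\rho$, then
$|\beta(u)|<1$.
\end{lem}

\begin{proof}
Suppose first that $\beta'$ is a spherical functional on any $V(\mu)$ with
$\mu=0$ in $X^\imath$ and $\sigma\mu=\mu$. By \eqref{massrecursion}, we have
that $a_\mu=q^{-(\rho,\mu)}$. Since $\kappa_0=1$, the functional
$\beta'\circ\cK$ is $\beta'$ times a scalar of modulus one. Hence
\begin{equation}\label{ends}
|\beta'(\xi)|=q^{-(\rho,\mu)}|\beta'(\eta_\mu)|.
\end{equation}

Now we may assume that $\tau\omega=\omega$, as otherwise $\beta(u)=0$. Choose
$i$ with $(\omega,\alpha_i)<0$. Then $u$ is the lowest weight vector of a
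non-trivial irreducible module over the Levi subalgebra for $\{i,\tau i\}$.
Its unit highest weight vector $u'$ is again extremal in $V$. Applying
\eqref{ends} to this iquantum group of rank one shows that $\beta(u)=0$ or
$|\beta(u)|<|\beta(u')|$. We conclude by induction on the height of
$2\rho-\omega$.
\end{proof}

\begin{theo}\label{complete}
The subspace $\cP$ is dense in $\cH$.
\end{theo}

\begin{proof}
By Theorem~\ref{unitary}, $\cP^\perp$ is stable under the entries of all
$\Omega_{V'}$ and under their adjoints. Hence \eqref{column} embeds
$\cP^\perp\cap\cH1_\mu$ into $\cH'\otimes V(\mu)$, where
$\cH':=\cP^\perp\cap\cH1_0$. So it suffices to show that $\cH'=0$. Assume for
a contradiction that it is not.

Consider the isometry
$$
J:\cH'\to\cH'\otimes V,\qquad
x\mapsto\Omega_V(x\otimes\xi)=\Delta(x)(1\otimes\eta),
$$
where $\xi$ is as in \eqref{column}. For $v\in V$, let $J_v$ be its component
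along $v$, so that $Jx=\sum_aJ_{v_a}x\otimes v_a$. Let $R:=R_{V,V}$ and
$Q:=q^{|2\rho|^2}$. Naturality says that $R_{23}$ commutes with
$\Omega_{12}\Omega_{13}$. Equivalently,
$\Omega_{12}^*R_{23}^{-1}\Omega_{12}=\Omega_{13}R_{23}^{-1}\Omega_{13}^*$.
Also $R^{-1}(\xi\otimes v)=q^{-(2\rho,\omega')}v\otimes\xi$ for $v$ of weight
$\omega'$. Apply the first form of naturality to $\xi\otimes\xi$, and compress
the second to $\C\xi$ in the middle tensor factor. This gives that
\begin{equation}\label{exchange}
R_{23}(J\otimes1)J=Q^{-1}(J\otimes1)J,\qquad
(J^*\otimes1)R_{23}^{-1}(J\otimes1)=QJJ^*.
\end{equation}

Choose a unit weight vector $u\in V$ with $J_u\neq0$ whose weight $\omega$ is
maximal. For $v$ of weight $\omega'$, put
$Q_v:=Qq^{-(\omega,\omega')}\geq1$. Take the component along $u\otimes v$ of
the first equation in \eqref{exchange}, and the $(v,u)$-entry of the second.
By maximality, the terms of $\Theta^{\pm1}-1$ contribute nothing, so
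$$
J_uJ_v=Q_vJ_vJ_u,\qquad J_u^*J_v=Q_vJ_vJ_u^*.
$$
Thus the non-zero positive operator $H:=J_u^*J_u$ satisfies $HJ_v=Q_v^2J_vH$.
Let $\cH''\neq0$ be its spectral subspace for a short interval ending at
$\|H\|$. Every $J_v$ with $Q_v>1$ vanishes on $\cH''$, since it moves this
interval out of the spectrum. As $J$ is an isometry, there must be some $v$
with $Q_v=1$. This happens only if $\omega$ is extremal and $v\in\C u$. We
deduce that $J_u$ maps $\cH''$ isometrically into itself, and that
$Jy=J_uy\otimes u$ for all $y\in\cH''$.

Fix $0\neq y\in\cH''$. Iterating, we get that
$\Delta(y)(1\otimes\eta^{\otimes n})=J_u^ny\otimes u^{\otimes n}$. Let the
first tensor factor act on the trivial module. Since $d_0\kappa_0=1$, this
gives that
$$
y\,\eta^{\otimes n}=s_nu^{\otimes n}
\qquad\text{for scalars $s_n$ with }|s_n|\leq\|y\|.
$$
The map $\beta\otimes1:V^{\otimes(n+1)}\to V^{\otimes n}$ is a
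$\dUi$-homomorphism, so it commutes with $y$. Hence $s_n=\beta(u)s_{n+1}$. If
$\omega\neq2\rho$, then Lemma~\ref{decay} and the boundedness of the $s_n$
imply that they are all zero. If $\omega=2\rho$, we can take $u=\eta$, and
they are all equal. In either case, $y-s_01_0$ annihilates
$\eta^{\otimes n}=\eta_{2n\rho}$ for every $n$. So $y=s_01_0\in\cP$ by
Lemma~\ref{separate}. This is a contradiction.
\end{proof}

Let $p_\lambda\in\cB$ be the central projection corresponding to $L(\lambda)$.

\begin{cor}\label{limit}
As $\mu\to\infty$ in the class $\zeta$, we have that
$\|p_\lambda\eta_\mu\|^2\to c_\lambda\dim1_\zeta L(\lambda)/N_\zeta$.
\end{cor}

\begin{proof}
Taking the component of \eqref{stationary} at the trivial module shows that
$\|x\eta_\mu\|^2\leq(N_0/N_\zeta)\|x\|^2$ for all $x\in\cH1_\zeta$ and all
dominant $\mu$ in the class $\zeta$. These uniformly bounded quadratic forms
converge to $(c_0/N_\zeta)\|x\|^2$ on $\cP1_\zeta$ by
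Theorem~\ref{plancherel}. So they converge everywhere by
Theorem~\ref{complete}. Now take $x=p_\lambda1_\zeta$.
\end{proof}

\begin{cor}[Orthogonality relations]
For any orthonormal basis $(x_a)$ of $\dUi1_\zeta$, we have that
$$
\sum_a\overline{\tr_{L(\lambda)}(x_a)}\,\tr_{L(\lambda')}(x_a)
=\delta_{\lambda,\lambda'}\,\frac{N_\zeta}{c_\lambda}\dim1_\zeta L(\lambda).
$$
\end{cor}

\begin{proof}
This is Parseval's identity for $p_\lambda1_\zeta$ and $p_{\lambda'}1_\zeta$.
\end{proof}

\subsection{The total mass}
Let $\upsilon:X^\imath\to\R_{>0}$ be the unique homomorphism with
$\upsilon(\alpha_i)=q^{\varsigma_i-\varsigma_{\tau i}}$ for all $i$. It is
trivial outside of type $\mathrm A_{2r}$.

\begin{theo}\label{mass}
We have that $N_\zeta=\upsilon(\zeta)q^{-(\zeta,\zeta-\tau\zeta)}N_0$. If $\g$
is simply-laced, then also
$$
\sum_{\zeta\in X^\imath}N_\zeta
=2^{|\Phi^+_\fp|-|\Phi_\fk^+|}\sum_{\nu\in\nu_0+X_K}q^{-2(\nu,\nu-\rho)}.
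$$
\end{theo}

\begin{proof}
By \eqref{massrecursion}, the function
$\zeta\mapsto q^{(\zeta,\zeta-\tau\zeta)}N_\zeta/N_0$ is a homomorphism. The
elements $b_i^*b_i1_\zeta$ and $b_ib_i^*1_{\zeta-\alpha_i}$ have the same
traces. Also $(b_i1_\zeta,b_i1_\zeta)^\imath=(1-q_i^{-2})^{-1}$ for all
$\zeta$. So Theorem~\ref{plancherel} and \eqref{adjoint} give that
$$
N_\zeta=q_i^{2+2\varsigma_i}q^{2(\alpha_{\tau i}-\alpha_i,\zeta)}
N_{\zeta-\alpha_i}.
$$
This identifies the homomorphism with $\upsilon$.

Now let $\pi(\nu):=\prod_{\alpha\in\Phi_\fk^+}(\nu,\alpha)$. Weyl's dimension
formula and \eqref{weyl} give that
$$
\sum_\zeta N_\zeta=\sum_\lambda c_\lambda\dim L(\lambda)
=\frac{q^{|\rho|^2/2}}{|W_K|\pi(\rho_K)}\sum_{w\in W^\sigma}\epsilon_w
\sum_{\gamma\in\nu_0-\frac12w\rho+X_K}q^{-2|\gamma|^2}
\pi\big(\gamma+\tfrac12w\rho\big).
$$
Group the terms by the class $\mathsf c$ of $w\rho$ in $X_K/2X_K$. We claim
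that $\sum_{w\rho\in\mathsf c}\epsilon_w\pi(\gamma+\frac12w\rho)$ does not
depend on $\gamma$. For this, it is enough that
$\sum_{w\rho\in\mathsf c}\epsilon_we^{w\rho}$ vanishes to order at least
$\deg\pi$ at $1\in T_K$. This function is a linear combination of translates
of $\sD$ by elements $t$ with $t^2=1$. The order of vanishing of $\sD$ at $t$
is $\frac12(\dim\g^{\theta\Ad t}-\dim T_K)$. This is at least $\deg\pi$,
because the quasi-split involution has the fixed point subalgebra of smallest
dimension in its inner class. The claim follows, so we can replace
$\pi(\gamma+\frac12w\rho)$ by $\pi(\frac12w\rho)$.

When $\g$ is simply-laced, the coset $\nu_0+X_K$ is $W^\sigma$-stable. Indeed,
one sees by inspecting the list of the groups $K$ that $\nu_0\in X_K$, except
in split type $\mathrm A_{2r}$, where $W^\sigma=W_K$. So the remaining sum
over $\gamma$ is the same for all $w$, and we may evaluate it at $w=1$.
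Finally, $\sum_w\epsilon_w\pi(\frac12w\rho)$ is the value at $0$ of the
differential operator $\pi$ applied to $\sD(e^{x/2})$. The lowest term of this
function is $2^{|\Phi^+_\fp|-|\Phi_\fk^+|}$ times that of the Weyl denominator
of $K$ at $e^x$. So the value is
$2^{|\Phi^+_\fp|-|\Phi_\fk^+|}|W_K|\pi(\rho_K)$.
\end{proof}

\subsection{Morphism spaces in 2-iquantum groups}
Assume that $\g$ is simply-laced, and let $\mathfrak U^\imath$ be the
2-iquantum group of \cite{BWW2} with geometric parameters. A word $\mathbf i$
in the nodes of the diagram defines a 1-morphism $B_{\mathbf i}1_\zeta$, whose
class is a monomial $b_{\mathbf i}1_\zeta$. It is shown in \cite{BWW2} that
the space of 2-morphisms $B_{\mathbf i}1_\zeta\Rightarrow B_{\mathbf j}1_\zeta$
is a free graded module over the 2-endomorphisms of $1_\zeta$. Moreover, if it
has $r_n$ generators in degree $n$, then
$\sum_nr_nq^{-n}=(b_{\mathbf i}1_\zeta,b_{\mathbf j}1_\zeta)^\imath$. So
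Theorem~\ref{plancherel} gives the following.

\begin{cor}
In this notation,
$\sum_nr_nq^{-n}=N_\zeta^{-1}\sum_\lambda
c_\lambda\tr_{L(\lambda)}(b_{\mathbf i}^*b_{\mathbf j}1_\zeta)$.
\end{cor}

\begin{rem}\label{packets}
Here is the calculation behind the discussion of packets in the introduction.
For $\nu=\lambda+\nu_0$, let $\nu^+$ be its dominant $W$-conjugate, and let
$n(\nu)$ be the number of positive roots of $\g$ orthogonal to $\nu$. The
positive roots of $\g$ restrict to the multiset $\Phi_\fk^+\sqcup\Phi_\fp^+$,
and $\nu$ is regular for $K$. Hence
$$
c_\lambda\sim2^{n(\nu)}q^{-2(\nu^+,\nu^+-\rho)}\qquad\text{as }q\to\infty,
$$
which depends only on the packet. In split type $\mathrm E_8$, we have that
$|X^\imath|=2^8=2^{|\Phi^+_\fp|-|\Phi_\fk^+|}$, and the coset $X-\frac12\rho$
has $16$ shortest vectors, each of length $1$. So Theorem~\ref{mass} gives
that
$$
N_\zeta/c_\lambda\sim2^{4-n(\nu)}q^{2a(\lambda)},\qquad
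a(\lambda):=\big|\nu^+-\tfrac12\rho\big|^2-1.
$$
A regular packet has $|W|/|W_K|=135$ members. For an icanonical basis element
$b\in\dUi1_\zeta$, we have that $(b,b)^\imath\to1$ as $q\to\infty$ by
\cite[Th.~H]{BW}. So the Main Theorem shows that its norm on $L(\lambda)$ is
$O(q^{a(\lambda)})$. This is the bound which Lusztig's $a$-function provides
for Kazhdan--Lusztig basis elements.
\end{rem}

\end{document}
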